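# Mimicking the Oracle Benjamini–Hochberg Procedure in Efron's Gaussian Two-Groups Model

Claude

*Autonomous unpublished manuscript*

## Abstract

In large-scale testing, the null distribution often has to be learned from the data being tested. Roquain and Verzelen showed that if the non-null distributions are arbitrary, no procedure can mimic the Benjamini–Hochberg (BH) procedure run with the true null once the number of non-nulls among $n$ tests greatly exceeds $n/\log n$.

We show that this barrier is absent from Efron's Gaussian two-groups model, where non-nulls have arbitrary means but carry the same noise as the nulls. Let the null mean and variance be unknown, and let the non-null fraction be at most any fixed $\varepsilon<1/2$. For large $n$, we give a procedure with false discovery rate at most $\alpha$ whose discoveries lie, with high probability, between those of the oracle at levels $(1-\eta)\alpha$ and $\alpha$, where
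$$
\eta\asymp \frac{1}{\log\big(\log n/\log(1/\alpha)\big)} .
$$
This order of $\eta$ is minimax optimal, and the limit $1/2$ cannot be improved.

The procedure runs in polynomial time and takes only the data and $\alpha$ as input. It builds on the positive-semidefiniteness certificates of Wang, Chai and Gao. We prove that high-order certificates locate the null beyond the minimax estimation rate whenever the oracle uses a high threshold, which is when the extra accuracy is needed.

## 1 Introduction

Multiple testing with a known null is a classical problem. Suppose that $X_1,\dots,X_n$ are independent and that the null observations follow $\mathcal N(\theta,\sigma^2)$. Write $\bar\Phi$ for the standard normal upper tail and set
$$
p_i=2\bar\Phi\big(|X_i-\theta|/\sigma\big).
$$
The BH procedure at level $\alpha$, applied to these p-values, has false discovery rate (FDR) at most $\alpha$ [BH95]. We call it the *oracle* and denote its rejection set by $\mathrm{BH}^*_\alpha$.

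Efron [Efr04, Efr08] observed that the theoretical values of $(\theta,\sigma)$ are often wrong in practice, and proposed to replace them by an *empirical null* fitted to the data. The Gaussian version of his two-groups model is
$$
X_i=\theta_i+\sigma Z_i,\qquad Z_i\overset{\rm iid}{\sim}\mathcal N(0,1),\qquad \#\{i:\theta_i\ne\theta\}\le\varepsilon n. \tag{1}
$$
All of $\theta,\sigma,\theta_1,\dots,\theta_n$ are unknown. Let $\mathcal P_n(\varepsilon)$ be the class of these configurations and let $\mathcal H_0=\{i:\theta_i=\theta\}$. Random effects and non-nulls with larger variances reduce to (1) by conditioning (Section 5.3).

We ask whether a rejection set $R$ computed without $(\theta,\sigma)$ can have both of the following properties, uniformly over $\mathcal P_n(\varepsilon)$.

- **FDR guarantee:**
$$
\mathrm{FDR}(R):=\mathbb E\,\frac{|R\cap\mathcal H_0|}{|R|\vee1}\le\alpha. \tag{2}
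$$
- **Oracle guarantee:** with high probability,
$$
\mathrm{BH}^*_{(1-\eta)\alpha}\subseteq R\subseteq \mathrm{BH}^*_{\alpha}. \tag{3}
$$

We call $\eta$ the *level loss*. Our aims are to decide whether it can tend to zero for a fixed $\varepsilon$, and to find its optimal order.

### 1.1 Two Key Motivations

#### 1.1.1 Dense Non-Nulls Defeat the Empirical Null Under Arbitrary Contamination

Roquain and Verzelen [RV22] say that a procedure *asymptotically mimics the oracle* if two conditions hold uniformly in the distribution and in $\alpha\in(1/n,1/2)$. Its FDR must be at most $\alpha+o(1)$. With probability tending to one, it must also make at least as many true discoveries as $\mathrm{BH}^*_{(1-o(1))\alpha}$.

For $k$ non-nulls with arbitrary distributions, they prove that this is possible if $k\ll n/\log n$ and impossible if $k\gg n/\log n$. The negative result covers every fixed non-null fraction. It relies on the freedom to choose the non-null distributions, so it leaves model (1) open.

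**Claim 1 (Informal).** *In Efron's model, the oracle can be mimicked at every fixed non-null fraction below one half.*

#### 1.1.2 Minimax Estimation of the Null Is Not Accurate Enough

At a threshold of $t$ standard deviations, errors $\sigma\Delta_1$ in the mean and $\sigma^2\Delta_2$ in the variance change a p-value by a factor of about $\exp(t\Delta_1+t^2\Delta_2/2)$. The oracle's threshold can have order $\sqrt{\log n}$. A uniform approximation of the p-values therefore needs $\Delta_1=o(1/\sqrt{\log n})$ and $\Delta_2=o(1/\log n)$.

For fixed $\varepsilon$, the minimax errors in model (1) have orders exactly $1/\sqrt{\log n}$ and $1/\log n$ [KG25]. The adaptive intervals of [WCG26] also have worst-case length of order $\sigma/\sqrt{\log n}$. These bounds determine the relevant p-values only up to a constant factor.

**Claim 2 (Informal).** *The configurations for which the null is hardest to estimate differ from those for which the oracle uses a high threshold. A confidence set built from high-order certificates adapts to this difference.*

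### 1.2 Main Contributions

Put $\Lambda=\log n/\log(1/\alpha)$. The paper makes two contributions.

- **A procedure that mimics the oracle with dense non-nulls.** For every fixed $\varepsilon<1/2$, it satisfies (2) and (3) with $\eta=O(1/\log\Lambda)$ (Theorem 1). It therefore mimics the oracle in the sense of [RV22] (Corollary 1). No condition is placed on the sizes or signs of the effects, and $\varepsilon$ need not be known.
- **The optimal level loss.** Every procedure satisfying (3) has $\eta=\Omega(1/\log\Lambda)$, even when $\sigma$ is known (Theorem 2). At a fixed level, the cost of an unknown null is thus $\Theta(1/\log\log n)$.

| Non-null distributions | Number $k$ of non-nulls | Can the oracle be mimicked? |
|---|---|---|
| Arbitrary [RV22] | $k\ll n/\log n$ | Yes |
| Arbitrary [RV22] | $k\gg n/\log n$ | No |
| Efron's model (this paper) | $k\le\varepsilon n$, $\varepsilon<1/2$ | Yes, with optimal loss $\Theta(1/\log\log n)$ in (3) |
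| Efron's model (this paper) | $k=n/2$ | No |

*Table 1: Testing with an unknown Gaussian null.*

**Notation.** Write $\ell=\log n$, $\log_+x=\max(\log x,0)$ and $\hat\nu(\xi)=\int e^{\mathrm i\xi y}\nu(dy)$. The positive constants $c,C$ depend only on $\varepsilon$ and may change from line to line. "Large $n$" means $n\ge N(\varepsilon)$. Throughout, $\alpha\in[n^{-1/4},1/2]$ unless stated otherwise, so $\Lambda\ge4$.

### 1.3 Related Literature

**Testing with an empirical null.** The closest work is [RV22], which also constructs confidence regions for the null under arbitrary contamination. Carpentier, Delattre, Roquain and Verzelen [CDRV21] obtain FDR control with an estimated null when the contamination is one-sided. Fourier estimators of the null, and their use in testing under regularity conditions, are studied in [JC07, SC07, CJ10]. Kotekal and Gao [KG25] find the minimax estimation rates without such conditions. Their bounds give accurate p-values when the non-null fraction tends to zero. To our knowledge, no earlier result mimics the oracle uniformly over (1) at a fixed fraction.

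**Adaptive confidence sets.** Our starting point is the idea of Wang, Chai and Gao [WCG26]. They subtract a candidate null from the deconvolved characteristic function and retain the candidate if the remainder passes Carathéodory's constraints. They use certificates of orders one and two to adapt to $\varepsilon$, and do not study FDR. We use certificates of growing order to adapt to the tails of the effects. Adaptation under Huber contamination is studied in [LG24, DGKL26], and confidence sets for mixing distributions are used in [IW22].

**Other tools.** Maximizing a p-value over a confidence set is due to Berger and Boos [BB94]. Leave-one-out proofs of FDR control are standard; see [FZ06]. Our randomized stability argument is in the spirit of [DL09]. The loss of accuracy in analytic continuation along a strip is described in [Tre20]. The lower bound combines moment matching [WY20] with a version of the logarithmic Markov–Bernstein inequality for the weight $e^{-|x|}$ [NT86], which we prove in the form needed.

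### 1.4 Paper Organization

Section 2 introduces the certificates and explains the argument. Section 3 defines the procedure and proves its guarantees. Section 4 proves the lower bound, and Section 5 discusses extensions and limits. Deferred proofs are in Appendices A and B, and auxiliary results are in Appendix C.

## 2 Preliminaries and Overview of Techniques

### 2.1 The BH Procedure

For $q\in[0,\infty)^n$ and $a>0$, call a set $B$ *self-consistent* if $q_i\le a|B|/n$ for all $i\in B$. Unions of self-consistent sets are self-consistent, and $\mathrm{BH}_a(q)$ is the largest such set. We put $\mathrm{BH}_a=\emptyset$ for $a\le0$. Three properties follow from the definition.

- **(BH1)** The set $\mathrm{BH}_a(q)$ can only grow when $a$ increases or coordinates of $q$ decrease.
- **(BH2)** If $i\in\mathrm{BH}_a(q)$, replacing $q_i$ by zero leaves the set unchanged.
- **(BH3)** For every integer $k>|\mathrm{BH}_a(q)|$, fewer than $k$ coordinates of $q$ are at most $ak/n$.

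### 2.2 Certifying a Candidate Null

Let $\phi_n(\xi)=n^{-1}\sum_je^{\mathrm i\xi X_j}$. For a candidate mean $\mu$ and standard deviation $v$, define, as in [WCG26],
$$
\Upsilon_n(\xi;\mu,v)=2e^{-\mathrm i\mu\xi+v^2\xi^2/2}\phi_n(\xi)-1 .
$$
At $(\mu,v)=(\theta,\sigma)$, its expectation is the Fourier transform of $\frac2n\sum_j\delta_{\theta_j-\theta}-\delta_0$. This is a probability measure because more than half of the means equal $\theta$. The following classical theorem turns that fact into a test.

**Lemma 1** (Carathéodory–Toeplitz; see [Sch17, Chapter 11]). *Let $z_0=1$ and $z_{-k}=\bar z_k$. The matrix $[z_{j-k}]_{j,k=0}^m$ is positive semidefinite if and only if some probability measure on the circle has trigonometric moments $z_k$ for all $|k|\le m$.*

Set
$$
\omega=n^{-1/20},\qquad m=\big\lfloor\omega^{-1}\sqrt{\ell/20}\big\rfloor,\qquad L=m\omega .
$$
For large $n$ we have $L\ge\sqrt\ell/5$ and $e^{L^2/2}\le n^{1/40}$. The *violation* of a candidate is
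$$
D(\mu,v)=-\lambda_{\min}\Big(\big[\Upsilon_n\big((j-k)\omega/v;\mu,v\big)\big]_{j,k=0}^m\Big).
$$
Changing every matrix entry by at most $x$ changes $D$ by at most $(m+1)x$. In particular, for large $n$,
$$
\text{replacing one observation changes }D\text{ by at most }\varsigma:=n^{-9/10}. \tag{4}
$$

### 2.3 Tail Transfer and Frequency Extrapolation

Take $\theta=0$ and $\sigma=1$, and let $\nu=n^{-1}\sum_j\delta_{\theta_j}$. The data reveal $\hat\nu$ directly only up to frequencies of order $\sqrt\ell$. This is the source of the minimax rate $1/\sqrt\ell$.

Suppose that the oracle's threshold is $t$. Then the number of observations beyond $t$ is at most about $1/\alpha$ times its expectation under the global null. This forces $\nu$ to have exponential tails at scale $1/t$.

A certified candidate comes with its own *nonnegative* mixing distribution. Integrating a nonnegative trigonometric polynomial of high degree against both distributions transfers the tail bound from the truth to the candidate.

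After truncation, both characteristic functions are bounded and analytic in a strip of width of order $t$. Their agreement then extends to frequencies of order $t\log(t^2/\log(1/\alpha))$. When $t\asymp\sqrt\ell$, this exceeds the directly observed band by a factor of $\log\Lambda$.

## 3 Construction of the Testing Procedure

Candidates are taken from the fixed grid
$$
\mathcal G=\{(\mu,v):\ \log v\in n^{-1}\mathbb Z,\ \mu\in(v/n)\mathbb Z\}.
$$
Put $s_0=n^{-1/3}$ and $\alpha_0=(1-2n^{-1/10})\alpha$.

> **Algorithm 1: BH with a certified null**
>
> 1. Compute the sample median $\tilde\theta$ and the median absolute deviation $\tilde\sigma$. Let
> $$\mathcal B=\{(\mu,v)\in\mathcal G:\ |\mu-\tilde\theta|\le\ell\tilde\sigma,\ \ \ell^{-1}\le v/\tilde\sigma\le\ell\}.$$
> 2. Draw $s$ uniformly from $[s_0,2s_0]$, independently of the data.
> 3. Form $\mathcal C(s)=\{(\mu,v)\in\mathcal B:\ D(\mu,v)\le s\}$.
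> 4. With the convention $\max\emptyset=0$, compute
> $$\bar p_i(s)=\max_{(\mu,v)\in\mathcal C(s)}2\bar\Phi\big(|X_i-\mu|/v-1/n\big).$$
> 5. Return $R_\alpha=\mathrm{BH}_{\alpha_0}(\bar p(s))$.

The box contains at most $n^2\,\mathrm{polylog}(n)$ candidates, and each needs one positive-semidefiniteness test. The algorithm therefore uses polynomially many arithmetic operations.

**Theorem 1.** *Fix $\varepsilon\in(0,1/2)$. There are constants $C$ and $N$ such that, for all $n\ge N$, all $\alpha\in[n^{-1/4},1/2]$ and every configuration in $\mathcal P_n(\varepsilon)$,*
$$
\mathrm{FDR}(R_\alpha)\le\alpha
\qquad\text{and}\qquad
\mathbb P\Big(\mathrm{BH}^*_{(1-C/\log\Lambda)\alpha}\subseteq R_\alpha\subseteq\mathrm{BH}^*_\alpha\Big)\ge1-\frac1n .
$$

**Corollary 1.** *Fix $\varepsilon\in(0,1/2)$ and let $n$ be large. For every $\alpha\in(0,1/2]$, the set $R_{\alpha\vee(1/\ell)}$ has FDR at most $\alpha+1/\ell$. With probability at least $1-1/n$, it contains $\mathrm{BH}^*_{(1-C/\log\ell)\alpha}$. Hence it asymptotically mimics the oracle over $\mathcal P_n(\varepsilon)$.*

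*Proof.* At level $\alpha\vee(1/\ell)$ we have $\log\Lambda\ge\frac12\log\ell$. Apply Theorem 1 and (BH1). ∎

### 3.1 Coverage and Adaptive Contraction of the Certified Set

In the analysis we take $\theta=0$ and $\sigma=1$. This loses nothing, since the violation is affine equivariant and only the spacings of $\mathcal G$ are used. Define the deterministic box
$$
\mathcal B^\circ=\{(\mu,v)\in\mathcal G:\ |\mu|\le\ell^2,\ \ell^{-2}\le v\le\ell^2\}.
$$
Let $\mathcal C^\circ(s)$, $\bar p^\circ(s)$ and $R^\circ(s)$ be the results of Algorithm 1 with $\mathcal B^\circ$ in place of $\mathcal B$. Let $F_n$ be the empirical distribution function and $F=\mathbb EF_n$.

**Proposition 1.** *For large $n$, there is an event $\mathcal E$ of probability at least $1-1/n$, determined by the data, on which the following hold for all $s\in[s_0,2s_0]$:*

1. *$\sup_x|F_n(x)-F(x)|\le2\sqrt{\ell/n}$;*
2. *$\bar p^\circ_i(s)\ge p_i$ for all $i$;*
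3. *$\mathcal C(s)=\mathcal C^\circ(s)$.*

The next result is the main step. The procedure does not need to know the number $t$ that appears in it.

**Proposition 2.** *There are constants $C$ and $K$ such that the following holds on $\mathcal E$ for large $n$. Suppose that $0<t\le\sqrt{2\ell}$ and*
$$
\nu(|y|>\rho)\le\frac8\alpha e^{-t\rho/2}\qquad\text{for all }0\le\rho\le t. \tag{5}
$$
*Then every $(\mu,v)\in\mathcal C^\circ(2s_0)$ satisfies*
$$
|\mu|+|v^2-1|^{1/2}\le\delta_t:=\frac{C}{\sqrt\ell+t\log_+\dfrac{t^2}{K\log(1/\alpha)}} .
$$

Both propositions are proved in Appendix A.

### 3.2 FDR and Oracle Guarantees from the Certificates

We now prove Theorem 1. The Gaussian tail inequalities used below are collected in Lemma 5.

**Deriving the FDR bound.** Let $\gamma=n^{-1/10}$ and $r(s)=|R^\circ(s)|$. By (BH1), $r$ is nonincreasing. Call $s$ *unstable* if $r(s)\ge1$ and $r(s-2\varsigma)>(1+\gamma)r(s)$.

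The function $g(s)=\log(1\vee r(s))$ is nonincreasing with values in $[0,\ell]$. Hence
$$
\int_{s_0}^{2s_0}\big(g(s-2\varsigma)-g(s)\big)\,ds\le2\varsigma\ell .
$$
Markov's inequality, conditionally on the data, gives
$$
\mathbb P(s\text{ is unstable})\le\frac{2\varsigma\ell}{s_0\log(1+\gamma)}\le n^{-2/5}.
$$

For $i\in\mathcal H_0$, replace $X_i$ by zero, and let $\mathcal C_i$ be the set of candidates in $\mathcal B^\circ$ whose new violation is at most $s-\varsigma$. By (4),
$$
\mathcal C^\circ(s-2\varsigma)\subseteq\mathcal C_i\subseteq\mathcal C^\circ(s).
$$
For $j\ne i$, compute the p-value of Step 4 using $\mathcal C_i$. Set the $i$th p-value to zero, and let $r_i\ge1$ be the number of BH rejections at level $\alpha_0$. Then $r_i$ is independent of $X_i$.

If $i\in R^\circ(s)$, then also $i\in R^\circ(s-2\varsigma)$, so (BH1) and (BH2) give
$$
r(s)\le r_i\le r(s-2\varsigma).
$$
On $\mathcal E$, such an index satisfies $p_i\le\bar p_i^\circ(s)\le\alpha_0r_i/n$, and $R_\alpha=R^\circ(s)$. If $s$ is not unstable, it follows that
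$$
\frac{|R_\alpha\cap\mathcal H_0|}{|R_\alpha|\vee1}\le(1+\gamma)\sum_{i\in\mathcal H_0}\frac{\mathbf 1\{p_i\le\alpha_0r_i/n\}}{r_i}.
$$
Each summand has expectation at most $\alpha_0/n$, because $p_i$ is uniform and independent of $r_i$. Therefore
$$
\mathrm{FDR}(R_\alpha)\le(1+\gamma)(1-2\gamma)\alpha+n^{-2/5}+n^{-1}\le\alpha ,
$$
where the last step uses $\gamma\alpha\ge n^{-7/20}$.

**Deriving the oracle guarantee.** Work on $\mathcal E$. The inclusion $R_\alpha\subseteq\mathrm{BH}^*_\alpha$ follows from Proposition 1 and (BH1).

For the other inclusion, let $\eta=C_0/\log\Lambda$, with $C_0$ a large constant. We prove the claim when $\eta\le1/2$. This suffices, since the theorem with $C=2C_0$ has an empty left-hand set in the remaining case. The constants below do not depend on $C_0$.

Put $\alpha'=(1-\eta)\alpha\ge\alpha/2$ and $\hat k=|\mathrm{BH}^*_{\alpha'}|$. We may assume $\hat k\ge1$. Define $k$, $t$ and $\hat t$ by
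$$
k=\max\{\hat k+1,\lceil n^{3/4}\rceil\},\qquad 2\bar\Phi(t)=\frac{\alpha'k}n,\qquad2\bar\Phi(\hat t)=\frac{\alpha'\hat k}n .
$$
Then $c\le t\le\sqrt{2\ell}$ and $\hat t\le2\sqrt\ell$. If $k=\hat k+1$, then $\bar\Phi(\hat t)\ge\bar\Phi(t)/2$, so $\hat t\le t+C$. Otherwise $t\ge c\sqrt\ell$. In both cases,
$$
1+\hat t\le Ct. \tag{6}
$$

By (BH3), fewer than $k$ observations satisfy $|X_i|\ge t$. Part 1 of Proposition 1 then yields
$$
\int\bar\Phi(t-|y|)\,\nu(dy)\le\frac kn+4\sqrt{\ell/n}\le\frac{2k}n\le\frac8\alpha\bar\Phi(t).
$$
For $0\le\rho\le t$ we have $\bar\Phi(t-\rho)\ge\bar\Phi(t)e^{t\rho/2}$. Thus (5) holds, and Proposition 2 applies.

We claim that
$$
t\delta_t\le C/\log\Lambda. \tag{7}
$$
If $t^2\le\sqrt\Lambda\log(1/\alpha)$, then $t\delta_t\le Ct/\sqrt\ell\le C\Lambda^{-1/4}$. Otherwise, the logarithm in $\delta_t$ is at least $\log(\sqrt\Lambda/K)$. This is at least $\frac14\log\Lambda$ for large $C_0$, because $\log\Lambda\ge2C_0$. So (7) holds in both cases.

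Now let $i\in\mathrm{BH}^*_{\alpha'}$, so that $|X_i|\ge\hat t$. Since $\hat t\delta_t\le C$ and $1/n\le\delta_t$, every certified candidate satisfies
$$
|X_i-\mu|/v-1/n\ge\hat t-C\delta_t .
$$
By Lemma 5, (6) and (7),
$$
\bar p_i(s)\le2\bar\Phi(\hat t)\,e^{C(1+\hat t)\delta_t}\le(1-\eta)\,e^{C/\log\Lambda}\,\frac{\alpha\hat k}n\le\frac{\alpha_0\hat k}n ,
$$
provided $C_0$ is large enough. Hence $\mathrm{BH}^*_{\alpha'}$ is self-consistent for $\bar p(s)$ at level $\alpha_0$, and so it is contained in $R_\alpha$. ∎

## 4 Minimax Lower Bounds

The level loss in Theorem 1 is optimal in both $n$ and $\alpha$.

**Theorem 2.** *Fix $\varepsilon\in(0,1/2)$. There are constants $c$ and $N$ such that, for all $n\ge N$ and $\alpha\in[n^{-1/4},1/2]$, every possibly randomized procedure $R$ satisfies*
$$
\inf_{\mathcal P_n(\varepsilon),\ \sigma=1}\ \mathbb P\Big(\mathrm{BH}^*_{(1-c/\log\Lambda)\alpha}\subseteq R\subseteq\mathrm{BH}^*_\alpha\Big)\le\frac23 .
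$$

The proof uses two indistinguishable priors with different null means. Their tails must also be light enough to keep the oracle's threshold high.

**Proposition 3.** *There is a constant $c_0>0$ with the following property. For large $n$ and $\Delta=c_0/(\sqrt\ell\log\Lambda)$, there are probability measures $\nu_0,\nu_1$ satisfying:*

1. **dominant atoms:** *$\nu_j(\{j\Delta\})\ge1-\varepsilon/8$ for $j=0,1$;*
2. **indistinguishability:** *$\chi^2\big(\nu_1*\mathcal N(0,1)\,\|\,\nu_0*\mathcal N(0,1)\big)\le Cn^{-3}$;*
3. **light tails:** *for $X\sim\nu_j*\mathcal N(0,1)$, the function $G_j(p)=\mathbb P(2\bar\Phi(|X-j\Delta|)\le p)$ is concave, and $G_j(p)\le3p/(4\alpha)$ for $p\ge1/n$.*

The construction is given in Appendix B.

*Proof of Theorem 2.* Let $\eta=c/\log\Lambda$ with $c$ small, and put $n_1=\lceil n^{3/4}\rceil$. Under hypothesis $j\in\{0,1\}$, set $n_1$ of the means equal to $n$, draw the others independently from $\nu_j$, and take the null mean to be $j\Delta$.

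The configuration belongs to $\mathcal P_n(\varepsilon)$ with probability $1-o(1)$. The two laws $P_0,P_1$ of the data have total variation distance $o(1)$. All $o(1)$ terms here are uniform in $\alpha$.

We first locate the oracle's threshold. The function
$$
\Psi_j(p)=n_1+(n-n_1)G_j(p)-np/\alpha
$$
is concave, with $\Psi_j(0)=n_1$. By the light-tail property, it has a root $q_j\in[\alpha n_1/n,\,4\alpha n_1/n]$. Concavity gives
$$
\Psi_j(p)\ge n_1(1-p/q_j)\ \text{ for }p\le q_j,\qquad\Psi_j(p)\le n_1(1-p/q_j)\ \text{ for }p\ge q_j .
$$
Let $S_j(p)$ count the p-values at most $p$, computed for the null mean $j\Delta$. By the Dvoretzky–Kiefer–Wolfowitz inequality, with $P_j$-probability $1-o(1)$,
$$
S_j(p)=n_1+(n-n_1)G_j(p)+O(\sqrt{n\ell})\qquad\text{uniformly for }p\ge1/n .
$$
Note that $\sqrt{n\ell}=o(\eta n_1)$. At $p=(1-9\eta)q_j$, we obtain
$$
S_j(p)-\frac{np}{(1-\eta)\alpha}\ge9\eta n_1-8\eta n_1-O(\sqrt{n\ell})>0 .
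$$
For $p\ge(1+\eta)q_j$, we obtain $S_j(p)<np/\alpha$. The oracle for the null mean $j\Delta$ therefore has two properties:

- at level $(1-\eta)\alpha$, it rejects every p-value at most $(1-9\eta)q_j$;
- at level $\alpha$, it rejects no p-value above $(1+\eta)q_j$.

Since $P_0$ and $P_1$ are close, these properties hold for both values of $j$ with probability $1-o(1)$ under either law.

Suppose that $q_0\ge q_1$. The other case follows by exchanging the hypotheses and reflecting about $\Delta/2$. Define $x$ by $2\bar\Phi(x)=q_1$. Then $x\asymp\sqrt\ell$, so $x\Delta\asymp1/\log\Lambda$. Let
$$
I=[x+\Delta/3,\ x+2\Delta/3].
$$
Each observation with a randomly drawn mean falls in $I$ with probability at least a constant times $\Delta q_1$, which exceeds $n^{-2/3}$. So $I$ contains an observation with probability $1-o(1)$.

By Lemma 5, if $c$ is small enough, the p-values of such an observation for the null means $0$ and $\Delta$ are respectively
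$$
\text{at most }\ q_1e^{-x\Delta/3}\le(1-9\eta)q_0\qquad\text{and at least }\ q_1e^{x\Delta/6}>(1+\eta)q_1 .
$$
Guarantee (3) requires rejecting this observation under hypothesis 0 and retaining it under hypothesis 1. The two success events are therefore disjoint outside an event of probability $o(1)$, and their probabilities under $P_0$ and $P_1$ sum to at most $1+o(1)$. Some admissible configuration thus has success probability at most $1/2+o(1)$. ∎

## 5 Discussions

### 5.1 The Limit of One Half

The oracle cannot be mimicked over $\mathcal P_n(1/2)$. Let $n$ be even and $\sigma=1$, with half of the means equal to $0$ and half equal to $n$. Either half can be the null.

Under either description, the oracle at level $1/8$ finds every non-null with probability tending to one. A procedure that mimics the oracle at level $1/4$ must therefore reject all $n$ hypotheses with probability tending to one. Its FDR then tends to $1/2$.

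### 5.2 No Analogue for the Bonferroni Oracle

Theorem 1 depends on the fact that the BH threshold responds to the data. Let $\mathrm{Bonf}^*_a=\{i:p_i\le a/n\}$.

**Proposition 4.** *Fix $\varepsilon\in(0,1/2)$. There is $c>0$ such that, for large $n$, no procedure satisfies $\mathrm{Bonf}^*_{(1-c)\alpha}\subseteq R\subseteq\mathrm{Bonf}^*_\alpha$ with probability above $2/3$ uniformly over $\mathcal P_n(\varepsilon)$.*

*Proof.* Take the priors of Proposition 3 for the level $n^{-1/4}$, so that $\Delta\asymp1/\sqrt\ell$. Define $x$ by $2\bar\Phi(x)=\alpha/n$, and place the $n_1$ fixed means at $x$.

With probability $1-o(1)$, some observation lies in $[x+\Delta/3,x+2\Delta/3]$. Since $x\Delta\asymp1$, its p-value is at most $(1-c)\alpha/n$ for the null mean $0$, and exceeds $\alpha/n$ for the null mean $\Delta$. Conclude as in Theorem 2. ∎

### 5.3 Random Effects and Equicorrelation

Theorem 1 applies conditionally to any random vector of means that is independent of the noise and has at most $\varepsilon n$ non-null coordinates. This includes non-nulls $\mathcal N(\theta_i,\sigma_i^2)$ with $\sigma_i\ge\sigma$, as in [JC07].

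It also covers equicorrelated observations
$$
X_i=\beta_i+\sqrt\varrho\,W+\sqrt{1-\varrho}\,Z_i ,
$$
where $W$ is an independent standard normal variable, $\varrho\in[0,1)$ is unknown, and at most $\varepsilon n$ of the $\beta_i$ are nonzero. Given $W$, this is model (1). Algorithm 1 therefore controls the FDR and mimics the oracle that observes $W$ and $\varrho$. The one-sided version of this problem was treated in [CDRV21].

### 5.4 Scope of the Results

Theorem 2 concerns recovery of the oracle's list in the sense of (3). It does not give the optimal speed of convergence for the weaker criterion of [RV22], which compares only the numbers of true discoveries. We have also made no attempt to optimize the constants, and the sample size required by our proofs is very large.

## Appendix A: Deferred Proofs of Performance Guarantees

Throughout this appendix, $\theta=0$, $\sigma=1$ and $n$ is large. Write $\phi(\xi)=\mathbb E\phi_n(\xi)=e^{-\xi^2/2}\hat\nu(\xi)$.

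Let $\mathcal E$ be the event that $\sup_x|F_n(x)-F(x)|\le2\sqrt{\ell/n}$ and
$$
|\phi_n(k\omega/v)-\phi(k\omega/v)|\le8\sqrt{\ell/n}\qquad\text{for all }|k|\le m\text{ and all scales }v\text{ in }\mathcal B^\circ. \tag{8}
$$
There are at most $n^2$ frequencies in (8). Apply Hoeffding's inequality to their real and imaginary parts, and to $F_n$ at the $j/n$-quantiles of $F$. A union bound and the monotonicity of $F_n$ give $\mathbb P(\mathcal E)\ge1-1/n$. We work on $\mathcal E$ from now on.

### A.1 From a Certificate to a Mixing Distribution

**Lemma 2.** *Let $(\mu,v)\in\mathcal C^\circ(2s_0)$. Put $h=\omega/v$, $\lambda=(1-v^2)_+$ and $\lambda'=(v^2-1)_+$. There is a probability measure $\nu'$ on $[-\pi/h,\pi/h]$ with $\nu'(\{\mu\})\ge1/2$ such that*
$$
U=\nu*\mathcal N(0,\lambda),\qquad U'=\nu'*\mathcal N(0,\lambda')
$$
*satisfy*
$$
|\hat U(kh)-\hat U'(kh)|\le2s_0\qquad\text{for all }|k|\le m. \tag{9}
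$$

*Proof.* The certificate matrix has unit diagonal and becomes positive semidefinite after adding $2s_0I$. By Lemma 1, there is a probability measure $Q$ with
$$
\hat Q(kh)=\frac{\Upsilon_n(kh;\mu,v)}{1+2s_0},\qquad1\le|k|\le m .
$$
Let $\nu'$ be $\frac12\delta_\mu+\frac12\delta_\mu*Q$, reduced modulo $2\pi/h$ into $[-\pi/h,\pi/h]$. The atom at $\mu$ stays in place because $h|\mu|\le\omega\ell^4=o(1)$.

For $\xi=kh$ with $|k|\le m$, we have $|\hat\nu'(\xi)-e^{v^2\xi^2/2}\phi_n(\xi)|\le s_0$. By (8), also $e^{v^2\xi^2/2}|\phi_n(\xi)-\phi(\xi)|\le s_0$. Hence
$$
|\hat\nu'(\xi)-e^{(v^2-1)\xi^2/2}\hat\nu(\xi)|\le2s_0 .
$$
Multiplying by $e^{-\lambda'\xi^2/2}$ gives (9). ∎

The next lemma shows that agreement up to frequency $\Xi$ determines the null to accuracy $1/\Xi$. Put $\kappa=8^{-10}(1-2\varepsilon)$.

**Lemma 3.** *In the setting of Lemma 2, suppose that $|\hat U-\hat U'|\le\kappa$ at the frequencies $d,2d,\dots,Jd=\Xi$, where $J\ge2$ and $d^2\mu^2\le\kappa$. Then*
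$$
|\mu|<\pi/\Xi,\qquad|v^2-1|\le C/\Xi^2 .
$$

*Proof.* We have $\operatorname{Re}\hat\nu\ge1-2\varepsilon$ everywhere. If $v\ge1$, then $\lambda=0$, and the hypothesis at $\Xi$ gives $e^{-\lambda'\Xi^2/2}\ge(1-2\varepsilon)/2$.

If $v<1$, then $\lambda'=0$. Take $\xi=\lfloor J/2\rfloor d\ge\Xi/3$, and integrate
$$
(1+2\cos u)^2=3+4\cos u+2\cos2u,\qquad u=\xi(y-\mu),
$$
against $\nu'(dy)$. The atom at $\mu$ makes the integral at least $9/2$. So $\max\{|\hat\nu'(\xi)|,|\hat\nu'(2\xi)|\}\ge1/4$, and the hypothesis gives $e^{-\lambda\Xi^2/18}\ge1/8$.

This proves the variance bound. It also shows that $e^{-\lambda\Xi^2/2}\ge8^{-9}$ in both cases, so $\operatorname{Re}\hat U\ge8\kappa$ on $[0,\Xi]$.

If $|\mu|\Xi\ge\pi$, one of the listed frequencies $\xi$ satisfies $\big||\mu|\xi-\pi\big|\le d|\mu|$. At that frequency,
$$
\operatorname{Re}\hat\nu'(\xi)\le\tfrac12\big(1+\cos(\mu\xi)\big)\le\kappa/4 .
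$$
Thus $\operatorname{Re}\hat U'(\xi)\le\kappa/4$, which contradicts the hypothesis. ∎

Apply Lemma 3 to (9), with $d=h$ and $\Xi=L/v$. This gives $|v^2-1|\le Cv^2/\ell$ and $|\mu|\le Cv/\sqrt\ell$. Consequently,
$$
|\mu|+|v^2-1|^{1/2}\le C/\sqrt\ell\qquad\text{for all }(\mu,v)\in\mathcal C^\circ(2s_0). \tag{10}
$$

### A.2 Proof of Proposition 1

Part 1 is included in the definition of $\mathcal E$.

For part 2, choose a grid point with $1\le v_*\le e^{1/n}$ and $|\mu_*|\le v_*/n$. At the frequencies in its certificate, (8) gives
$$
\big|\Upsilon_n(\xi;\mu_*,v_*)-(2\hat\nu(\xi)-1)\big|\le16n^{1/40}\sqrt{\ell/n}+C\ell/n .
$$
The function $2\hat\nu-1$ is a characteristic function, so its Toeplitz matrix is positive semidefinite. Multiplying the displayed bound by $m+1$ yields $D(\mu_*,v_*)\le s_0$. Since $|X_i-\mu_*|/v_*-1/n\le|X_i|$, we obtain $\bar p_i^\circ(s)\ge p_i$.

For part 3, choose $M$ with $(1-\varepsilon)(1-2\bar\Phi(M))>1/2$. More than half of the observations lie in $[-M,M]$, so $|\tilde\theta|\le M$ and $\tilde\sigma\le2M$. At least half lie in $[\tilde\theta-\tilde\sigma,\tilde\theta+\tilde\sigma]$, and $F$ has density at most $0.4$. Hence $\tilde\sigma\ge1/2$. It follows that
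$$
\{(\mu,v)\in\mathcal G:\ |\mu|\le1,\ 1/2\le v\le2\}\subseteq\mathcal B\subseteq\mathcal B^\circ .
$$
By (10), $\mathcal C^\circ(s)$ is contained in the set on the left. Therefore $\mathcal C(s)=\mathcal C^\circ(s)$. ∎

### A.3 Transferring the Tail Bound

The next lemma uses the high order of the certificate. Put $c_1=1/400$.

**Lemma 4.** *Under the assumptions of Proposition 2, the measures of Lemma 2 satisfy*
$$
U(|y|>\rho)+U'(|y|>\rho)\le\frac C\alpha e^{-2c_1t\rho}\qquad\text{for }0\le\rho\le t .
$$

*Proof.* By (10), $\lambda t^2\le C$. Combining (5) with a Chernoff bound gives
$$
U(|y|>\rho)\le\frac8\alpha e^{-t\rho/4}+2e^{\lambda t^2/8}e^{-t\rho/4}\le Be^{-t\rho/4},\qquad B=\frac C\alpha. \tag{11}
$$

For $U'$, let $k=\lfloor c_1t\rho\rfloor$. The claim is trivial if $k=0$, so assume $k\ge1$. Put $J=\lceil2\pi/(h\rho)\rceil\le4\pi/(h\rho)$ and define
$$
f(y)=\Big(2-\frac2J\sum_{j=1}^J\cos(jhy)\Big)^k .
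$$
This polynomial has three properties.

1. We have $0\le f(y)\le\min\{4,(4\pi y/\rho)^2\}^k$, by $1-\cos u\le u^2/2$.
2. We have $f(y)\ge1$ whenever $y$ is at distance at least $\rho$ from $(2\pi/h)\mathbb Z$. This follows from $|\sum_{j\le J}e^{\mathrm iju}|\le\pi/|u|$ for $0<|u|\le\pi$.
3. Its frequencies are multiples of $h$ of size at most $kJh\le4\pi c_1t\le mh$. The absolute values of its coefficients sum to at most $4^k$.

Since $\nu'$ is supported on $[-\pi/h,\pi/h]$ and $\lambda'\le1$, we have $U'(|y|\ge2\pi/h-\rho)\le1/n$. Properties 2 and 3, together with (9), now give
$$
U'(|y|>\rho)\le\int f\,dU'+\frac1n\le\int f\,dU+2\cdot4^ks_0+\frac1n .
$$
By (11), $\int_{|y|\le t}y^{2k}\,dU\le B(2k)!\,(4/t)^{2k}$. Property 1 therefore gives
$$
\int f\,dU\le B\Big(\frac{32\pi k}{t\rho}\Big)^{2k}+4^kBe^{-t^2/4}\le Be^{-2k}+4^kBe^{-t^2/4},
$$
where we used $32\pi c_1<1/e$.

Finally, $t^2\le2\ell$ implies $1/n\le s_0\le e^{-t^2/6}$, and $4^k\le e^{t^2/200}$. Every term above is thus at most $CBe^{-2c_1t\rho}$. ∎

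### A.4 Proof of Proposition 2

Consider the entire function
$$
H(\zeta)=\int_{|y|\le t}e^{\mathrm i\zeta y}\,(U-U')(dy).
$$
Lemma 4 gives
$$
|H(\zeta)|\le\frac C\alpha\quad\text{for }|\operatorname{Im}\zeta|\le c_1t,
\qquad
|H-(\hat U-\hat U')|\le\frac C\alpha e^{-2c_1t^2}\quad\text{on }\mathbb R. \tag{12}
$$
On the real line, $|H'|\le2t$. Every point of $[-c_1t,c_1t]$ is within $h$ of a frequency in (9), and $2th\le n^{-1/30}\le e^{-t^2/60}$. Hence
$$
|H(\xi)|\le\frac C\alpha e^{-2c_1t^2}\qquad\text{for }|\xi|\le c_1t .
$$
Apply Lemma 6 to $z\mapsto(\alpha/C)H(c_1tz)$, and use the second bound in (12). For all real $x$,
$$
|\hat U(c_1tx)-\hat U'(c_1tx)|\le\frac C\alpha\exp\big(-ct^2e^{-C|x|}\big).
$$
Since $\alpha\le1/2$, there is a constant $K$ such that the right side is at most $\kappa$ whenever $t^2e^{-C|x|}\ge K\log(1/\alpha)$.

If $t^2\le K\log(1/\alpha)$, the proposition follows from (10). Otherwise, $|\hat U-\hat U'|\le\kappa$ on all of $[0,\Xi]$, where
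$$
\Xi=ct\log\frac{t^2}{K\log(1/\alpha)} .
$$
Lemma 3, applied with a sufficiently fine partition of this interval, gives $|\mu|+|v^2-1|^{1/2}\le C/\Xi$. Taking the smaller of this bound and (10) proves the proposition. ∎

## Appendix B: Deferred Proofs of Lower Bounds

We prove Proposition 3. Put
$$
b=\log(1/\alpha),\qquad k=\lceil\ell\rceil,\qquad w(u)=e^{(|u|-b)_+}.
$$

**A weighted polynomial inequality.** Let $q$ be a real polynomial of degree at most $k$ with $|q|\le w$ on $[-k,k]$. Chebyshev's growth bound gives $|q(u)|\le e^k(2|u|/k)^k$ for $|u|\ge k$. Thus $\log|q|\le\psi$ on $\mathbb R$, where
$$
\psi(u)=\begin{cases}0,&|u|\le b,\\ |u|,&b<|u|\le k,\\ k\log(2e|u|/k),&|u|>k.\end{cases}
$$
For $|z|\le b/2$, the Poisson inequality for $\log|q|$ in a half-plane yields
$$
\log|q(z)|\le\frac{4|\operatorname{Im}z|}\pi\int\frac{\psi(u)}{u^2}\,du\le C|z|\big(1+\log(k/b)\big)\le C|z|\log\Lambda .
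$$
Since $1/(4\log\Lambda)\le b/2$, it follows that $|q|\le C$ on the disc of radius $1/(4\log\Lambda)$. Cauchy's estimate then gives
$$
|q(\delta)-q(0)|\le C\delta\log\Lambda\qquad\text{for }0<\delta\le1/(8\log\Lambda).
$$

**Construction of the priors.** Take $\delta=11c_0/\log\Lambda$ with $c_0$ small. By the Hahn–Banach and Riesz theorems, there is a signed measure $M=M_+-M_-$ on $[-k,k]$ such that
$$
\int q\,dM=q(\delta)-q(0)\quad\text{whenever }\deg q\le k,\qquad\int w\,d|M|\le\frac\varepsilon4 .
$$
Taking $q=1$ shows that $M_+$ and $M_-$ have a common mass $\beta\le\varepsilon/8$.

Let $T=11\sqrt\ell$, so that $\Delta=\delta/T$. Define $\nu_0$ and $\nu_1$ as the images under $u\mapsto u/T$ of
$$
\frac{\delta_0+M_+}{1+\beta}\qquad\text{and}\qquad\frac{\delta_\delta+M_-}{1+\beta},
$$
where $\delta_x$ denotes the unit point mass at $x$. Part 1 follows. Both measures are supported on $[-k/T,k/T]$, and their first $k$ moments agree.

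**Indistinguishability.** The density of $\nu_0*\mathcal N(0,1)$ is at least half the standard normal density. Expanding in Hermite polynomials, as in [WY20], gives
$$
\chi^2\le2\sum_{j>k}\frac{\big(\int y^j\,d(\nu_1-\nu_0)\big)^2}{j!}\le8\sum_{j>k}\Big(\frac{ek}{T^2}\Big)^j\le Cn^{-3},
$$
because $ek/T^2\le2e/121<e^{-3}$. This proves part 2.

**Light tails.** Under a mean shift $y$, the two-sided p-value has density $e^{-y^2/2}\cosh(xy)$ at $p=2\bar\Phi(x)$. This density is nonincreasing in $p$, so $G_j$ is concave.

If $p\ge1/n$, then $1+x\le T$. By Lemma 5, the probability of a p-value at most $p$ under the shift $y$ is at most $pe^{T|y|}$. Since $e^{|u|+\delta}\le2w(u)/\alpha$,
$$
G_j(p)\le p\Big(1+\frac2\alpha\int w\,d|M|\Big)\le p\Big(1+\frac1{4\alpha}\Big)\le\frac{3p}{4\alpha}.
$$
This proves part 3. ∎

## Appendix C: Auxiliary Results

**Lemma 5.** *For $x,u\ge0$,*
$$
\bar\Phi(x+u)\le\bar\Phi(x)e^{-xu-u^2/2},\qquad
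\bar\Phi(x)e^{xu-u^2/2}\le\bar\Phi(x-u)\le\bar\Phi(x)e^{(1+x)u}.
$$
*In particular, $2\bar\Phi(x)\le e^{-x^2/2}$.*

*Proof.* The first two inequalities follow by shifting the variable in the Gaussian tail integral. For the third, integrate the standard hazard bound $-(\log\bar\Phi)'(z)\le1+z_+$ over $[x-u,x]$. ∎

**Lemma 6.** *Let $f$ be analytic on the strip $|\operatorname{Im}z|<1$, with $|f|\le1$ there and $|f|\le e^{-A}$ on $[-1,1]$, where $A\ge0$. There are absolute constants $c,C>0$ such that*
$$
|f(x)|\le\exp\big(-cAe^{-C|x|}\big)\qquad\text{for all real }x .
$$

*Proof.* Let $W$ be the harmonic measure of the slit $[-1,1]$ in the strip with that slit removed, extended by $W=1$ on the slit. The two-constants theorem gives $\log|f|\le-AW$.

The function $W$ is positive and continuous, so $W\ge c$ on $[-2,2]$. For real $|x|\ge2$, it is harmonic in the open unit disc centered at $x$. Harnack's inequality, applied in steps of length $1/2$, gives $W(x)\ge ce^{-C|x|}$. ∎
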